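# DONSKER THEOREMS FOR MULTIDIMENSIONAL DIFFUSIONS: THE GAUSSIAN CRITERION AND CONFORMAL RIGIDITY

Claude

*Autonomous unpublished manuscript*

For a scalar diffusion, van der Vaart and van Zanten proved that the uniform central limit theorem holds as soon as its Gaussian limit exists. We determine how far this principle extends to elliptic diffusions on the torus of dimension $d\ge2$. It holds for all classes of smoothness $d/2-1$, with a logarithmic modulus if $d=2$, and it fails under every weaker modulus. Beyond this threshold the Donsker classes determine the diffusion matrix up to a scalar function. In particular, every diffusion has a Donsker class of sets on which the uniform law of large numbers fails for every diffusion with another conformal structure. The proofs use Carleson measures in place of local time, and a spatial quadratic variation of the occupation measure.

## 1. Introduction and main results

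Let $X$ be a diffusion on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, with generator
$$L=\tfrac12\sum_{i,j}a_{ij}\partial_i\partial_j+b\cdot\nabla .$$
In this paper a *diffusion* is always a stationary process of this form, with smooth $a$ and $b$ and positive definite $a$. Let $\mu$ be the invariant law and $\Lambda_tf=\int_0^tf(X_r)\,dr$ the occupation measure. The empirical process indexed by a countable class $\mathcal F$ of integrable functions is
$$\mathbb G_tf=t^{-1/2}(\Lambda_tf-t\mu f).$$
Write $\|\cdot\|_{\mathcal F}$ for the supremum norm over $\mathcal F$. The class is *Donsker* if $\mathbb G_t$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight limit. It is *Glivenko–Cantelli* if $t^{-1/2}\|\mathbb G_t\|_{\mathcal F}\to0$ in probability.

For $f\in L^2$ let $u_f$ solve $-Lu_f=f-\mu f$ with $\mu u_f=0$. By [2], the finite-dimensional limit of $\mathbb G_t$ on $L^2$ is the centered Gaussian process $\mathbb G$ with covariance $\int a\nabla u_f\cdot\nabla u_{f'}\,d\mu$. The standard deviation of $\mathbb Gf$ is comparable to
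$$\|f\|_{-1}=\Big(\sum_{\xi\in\mathbb Z^d\setminus\{0\}}|\xi|^{-2}|\hat f(\xi)|^2\Big)^{1/2}.$$
A class is *pregaussian* if $\mathbb G$ has a version on it that is bounded and uniformly continuous for this seminorm. By Gaussian comparison, all diffusions on $\mathbb T^d$ have the same pregaussian classes.

Van der Vaart and van Zanten [13] showed that in dimension one an $L^1(\mu)$-bounded class is Donsker if and only if it is pregaussian. Their proof uses local time, and they left open whether the generator could yield necessary and sufficient conditions in higher dimensions. For reversible diffusions, Rohde and Strauch [10] reduced the problem to shrinking balls, in the manner of [7]. They also proved a bracketing theorem and obtained the Gaussian criterion for a smoothed version of $\mathbb G_t$. Deo [4] proved that bounded subsets of the Besov space $B^\alpha_{p,q}(\mathbb T^d)$ are Donsker if $\alpha>\max(d/2,d/p)-1$.

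The relevant quantity is the size of the Green function at distance $2^{-n}$, which is of the order of
$$g_n=\sum_{j=0}^n2^{j(d-2)} .$$
Let $\mathcal T_n$ be the space of trigonometric polynomials of degree at most $2^n$ in each variable. For a positive nonincreasing sequence $\omega=(\omega_n)_{n\ge0}$ put
$$\mathcal B_p(\omega)=\{f:\ \|f\|_p\le\omega_0,\ \operatorname{dist}_{L^p}(f,\mathcal T_n)\le\omega_n\text{ for all }n\}.$$
The choice $\omega_n=2^{-n\alpha}$, $\alpha>0$, corresponds to a ball in $B^\alpha_{p,\infty}$.

**THEOREM 1.1.** *Let $2<p\le\infty$ and $\sup_n\omega_n\sqrt{g_n}<\infty$. A countable class $\mathcal F\subset\mathcal B_p(\omega)$ is Donsker if and only if it is pregaussian.*

For $d=1$ the sequence $g_n$ would be bounded, and the hypothesis would require no smoothness, as in [13].

The next theorem describes what happens when the hypothesis is weakened. Primes refer to a second diffusion $X'$. We call $X'$ *conformal* to $X$ if $a'=\lambda a$ for a scalar function $\lambda$.

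**THEOREM 1.2.** *Let $X$ be any diffusion.*

(i) *There is a countable class of sets, each a finite union of dyadic cubes, that is Donsker for $X$ and is not Glivenko–Cantelli for any diffusion that is not conformal to $X$.*

(ii) *Suppose that $\sup_n\omega_n\sqrt{g_n}=\infty$. Then there is a countable class of trigonometric polynomials in $\mathcal B_\infty(\omega)$ that is Donsker for $X$ and is not Donsker for any diffusion that is not conformal to $X$.*

Thus the collection of Donsker classes determines the conformal structure, although the collection of pregaussian classes says nothing about it. The two theorems locate the boundary of the Gaussian criterion exactly.

**COROLLARY 1.3.** *Let $2<p\le\infty$. Every countable pregaussian subclass of $\mathcal B_p(\omega)$ is Donsker for $X$ if and only if $\omega_n=O(g_n^{-1/2})$.*

PROOF. Sufficiency is Theorem 1.1. For necessity, apply Theorem 1.2(ii) to a diffusion that is not conformal to $X$. The resulting class is pregaussian, but not Donsker for $X$. □

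In the opposite direction, a gradient drift has no effect on the Donsker property.

**THEOREM 1.4.** *If $a'=a$ and $b'=b+a\nabla V$ for a smooth $V$, then $X$ and $X'$ have the same uniformly bounded Donsker classes. Consequently, two reversible diffusions with $\det a=\det a'$ have the same uniformly bounded Donsker classes if and only if $a=a'$.*

Section 2 contains examples. In Section 3 we approximate $\mathbb G_t$ by a martingale whose integrand is averaged more coarsely where the path has already spent much time. The Carleson embedding theorem then does the work of the local time bound in [13].

In Section 4 we show, quantitatively, that the occupation measures of nonconformal diffusions cannot overlap under any coupling. For Brownian motions in dimension $d\ge3$, the qualitative statement is close to known results on average densities and tangent measures [5, 6]. We use a quadratic statistic, in the spirit of Tartar's H-measures [11], which also works in the plane and up to the critical scale. Section 5 completes the proofs.

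We do not treat noncompact state spaces or rough coefficients. Nor do we decide whether a nongradient drift, or a nonconstant scalar factor in $a$, can change the Donsker classes.

Constants implied by $\lesssim$ may depend on the diffusions, on exponents and on other fixed data. They never depend on times, on dyadic levels, or on the parameters $K$, $B$ and $s$ below. Norms $\|\cdot\|_p$ and volumes $|A|$ refer to Lebesgue measure.

## 2. Examples

### 2.1. Classes of critical smoothness

By Jackson's theorem, Theorem 1.1 covers uniformly bounded classes with a common modulus of continuity of order $(\log1/h)^{-1/2}$ if $d=2$, $h^{1/2}$ if $d=3$, and $h$ if $d=4$. For every $d\ge3$ it covers bounded subsets of $B^{d/2-1}_{p,\infty}$, $p>2$. The unit ball of this space is not itself pregaussian [4].

By Theorems 11.18 and 12.9 of [8], such a class is Donsker if and only if it carries a probability measure $\pi$ with
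$$\lim_{\eta\downarrow0}\ \sup_{f\in\mathcal F}\int_0^\eta\sqrt{\log\frac1{\pi\{f':\|f-f'\|_{-1}\le\varepsilon\}}}\ d\varepsilon=0 .$$

### 2.2. Brownian motions

Let $X$ be standard Brownian motion and let $\mathcal C$ be the class in Theorem 1.2(i). Speed up the first coordinate by a factor $1+\varepsilon$. The invariant law is unchanged, and each asymptotic variance is multiplied by a number in $[(1+\varepsilon)^{-1},1]$. Yet $\mathcal C$ ceases to be Glivenko–Cantelli, for every $\varepsilon>0$.

Next let $\Phi(x)=(x_1+x_2,x_2,\dots,x_d)$. Since $\Phi(X)$ is not conformal to $X$, the class $\Phi^{-1}\mathcal C$ is not Glivenko–Cantelli for $X$ itself. The classes $\mathcal C$ and $\Phi^{-1}\mathcal C$ have identical $L^p$ covering numbers, bracketing numbers and shattering properties. Their empirical processes under independent uniform sampling have the same law, and their Gaussian metrics are equivalent. Hence no condition on these data that is insensitive to a change to an equivalent metric can characterize all Donsker classes.

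### 2.3. Besov balls

For $1\le p<2$ and $d/2-1<\alpha\le d/p-1$, the unit ball of $B^\alpha_{p,q}$ is pregaussian, and Deo [4] asked whether it is Donsker. In our setting the answer changes at $\alpha=(d-2)/p$.

**THEOREM 2.1.** *Let $1\le p<2$ and $\alpha>0$. If $\alpha>(d-2)/p$, every countable subset of the unit ball of $B^\alpha_{p,q}$ is Donsker. If $\alpha<(d-2)/p$, the ball has a countable subset on which $\mathbb G_t$ is almost surely unbounded for each $t\ge1$.*

PROOF. For the first assertion we may assume $p>1$, by Besov embedding. Use the operators $S_n$ of Section 3. By Lemma 3.2,
$$\sup_{t\ge1}\mathrm E\sup_f|\mathbb G_t(f-S_nf)|\lesssim\sum_{j\ge n}2^{-j\alpha}g_j^{1/p}\to0 .$$
For fixed $n$, the process $f\mapsto\mathbb G_tS_nf$ converges by the finite-dimensional central limit theorem. The assertion follows.

For a union $A$ of dyadic cubes of side $2^{-n}$, summing rescaled bumps gives a function $f_A\ge1_A$ with $\|f_A\|_1\lesssim|A|$ and Besov norm $\lesssim2^{n\alpha}|A|^{1/p}$. Take for $A$ the union of the cubes charged by $\Lambda_t$. If $\alpha<(d-2)/p$, then (3.5) shows that the norm of $f_A$ tends to zero in probability as $n\to\infty$, while $\mathbb G_tf_A\ge\sqrt t\,(1-o_P(1))$. The normalized functions $f_A$ form the required class. □

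## 3. Continuous martingales and Carleson measures

Let $\mathcal Q_n$ be the partition of $\mathbb T^d$ into dyadic cubes of side $2^{-n}$, and let $Q_n(x)$ be the cube containing $x$. For a signed measure $\nu$, let $D_n\nu$ be the function equal to $\nu(Q)/|Q|$ on each $Q\in\mathcal Q_n$. Functions are identified with densities. Note that $g_{n+i}\le2^{di}g_n$.

Let $S_n$ be the product de la Vallée Poussin operator. It is a Fourier multiplier with values in $[0,1]$, it fixes $\mathcal T_n$, it maps into $\mathcal T_{n+1}$, and its norm on every $L^p$ is at most $3^d$.

We use the following standard facts about elliptic operators (see [1, 12]). The law $\mu$ has a smooth positive density, to which the transition density $p_r$ converges uniformly and exponentially fast. Moreover $p_r(x,y)\lesssim1+r^{-d/2}$, and $p_r(x,y)\gtrsim r^{-d/2}$ when $|x-y|^2\le dr\le d$. The map $f\mapsto u_f$ is a pseudodifferential operator of order $-2$. With $e_\xi(x)=e^{2\pi i\xi\cdot x}$, $\xi\ne0$, we have
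$$\|u_f\|_2\lesssim\|\nabla u_f\|_2\lesssim\|f\|_{-1},\qquad\|\nabla^ju_{e_\xi}\|_\infty\lesssim|\xi|^{j-2}\quad(j=0,1,2).\tag{3.1}$$

If $W$ is the driving Brownian motion, Itô's formula gives
$$\Lambda_tf-t\mu f=M_tf+u_f(X_0)-u_f(X_t),\qquad M_tf=\int_0^t\nabla u_f(X_r)\cdot a^{1/2}(X_r)\,dW_r .\tag{3.2}$$
By stationarity this extends to $f\in L^2$. In particular, $\mathrm E(\mathbb G_tf)^2\lesssim\|f\|_{-1}^2$ for $t\ge1$.

**LEMMA 3.1.** *For any translate $Q$ of a cube in $\mathcal Q_n$,*
$$\mathrm E\Lambda_t(Q)^q\lesssim|Q|^q\,t\,(t+g_n)^{q-1}\qquad(q\ge1),\tag{3.3}$$
$$\mathrm E|\Lambda_t(Q)-t\mu(Q)|^q\lesssim|Q|^q\,t\,g_n^{q/2}(t+g_n)^{q/2-1}\qquad(q\ge2),\tag{3.4}$$
$$\mathrm P(\Lambda_t(Q)>0)\lesssim t/g_n\qquad(t\ge1).\tag{3.5}$$

PROOF. Integrating $\mathrm P_x(X_r\in Q)\lesssim\min\{1,|Q|(1+r^{-d/2})\}$ gives $\sup_x\mathrm E_x\Lambda_t(Q)\lesssim|Q|(t+g_n)$. For integer $q$, the Markov property yields
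$$\mathrm E\Lambda_t(Q)^q\le q!\,t\mu(Q)\big(\sup_x\mathrm E_x\Lambda_t(Q)\big)^{q-1}.$$
Hölder's inequality then gives (3.3) for all $q$.

For $t\le g_n$, (3.4) follows from (3.3). For $t>g_n$, note that $u_{1_Q}(x)=\int_0^\infty(\mathrm P_x(X_r\in Q)-\mu(Q))\,dr$ is $O(|Q|g_n)$. By (3.2) and (3.3), an increment of $M1_Q$ over a time at most $g_n$ has $L^q$ norm $O(|Q|g_n)$. Burkholder's inequality for $\lceil t/g_n\rceil$ such increments gives (3.4).

The lower bound on $p_r$ gives $\mathrm E_x\Lambda_1(Q)\gtrsim|Q|g_n$ for $x\in\bar Q$. By the strong Markov property, $\mathrm P(\Lambda_t(Q)>0)\,|Q|g_n\lesssim\mathrm E\Lambda_{t+1}(Q)$, which proves (3.5). □

**LEMMA 3.2.** *For $1<p\le\infty$ and $t\ge1$,*
$$\mathrm E\sup\{|\mathbb G_tf|:f\in\mathcal T_n,\ \|f\|_p\le1\}\lesssim g_n^{1/p}\,t^{(1/2-1/p)_+}.$$

PROOF. Let $\chi$ be the uniform density on a centered cube of side $2^{-n-c}$. For a suitable integer $c=c(d)$, Bernstein's inequality gives $\|f-f*\chi\|_p\le\frac12\|f\|_p$ on $\mathcal T_n$. Hence $f=\tilde f*\chi$ with $\|\tilde f\|_p\le2\|f\|_p$.

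The supremum is therefore at most $2t^{-1/2}\|Z\|_q$, where $Z=(\Lambda_t-t\mu)*\chi$ and $1/p+1/q=1$. If $p\le2$, apply (3.4). If $p>2$, use $\|Z\|_q\le\|Z\|_1^{1-2/p}\|Z\|_2^{2/p}$, together with $\|Z\|_1\le2t$ and $\mathrm E\|Z\|_2^2\lesssim tg_n$. □

The next result is the main step towards Theorem 1.1. Let $K_0$ be twice the maximum of the density of $\mu$.

**THEOREM 3.3.** *For $t\ge1$ and $K\ge K_0$ there is a random linear functional $\mathbb H$ on the trigonometric polynomials with the following properties, where $c>0$ depends only on $X$.*

(i) $\mathrm P(|\mathbb Hf|>x)\le2\exp\big(-cx^2/(K\|f\|_{-1}^2)\big)$ *for real $f$ and $x>0$.*

(ii) *For every $n$,*
$$\mathrm E\sup\{|t^{-1/2}M_tf-\mathbb Hf|:f\in\mathcal T_n,\ \|f\|_2\le g_n^{-1/2}\}\lesssim\Big(\frac{g_n}{Kt}\Big)^{1/(d+2)}.$$

PROOF. For $r\le t$, let $\kappa_r$ be the largest $n$ such that $g_n\le Kt$ and
$$\Lambda_r(Q_j(X_r))\le Kt\,2^{-jd}\qquad\text{for all }j\le n.$$
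The cube $Q(r)=Q_{\kappa_r}(X_r)$ is predictable. Write $[\phi]_Q$ for the Lebesgue average of $\phi$ over $Q$, and define
$$\mathbb Hf=t^{-1/2}\int_0^t[\nabla u_f]_{Q(r)}\cdot a^{1/2}(X_r)\,dW_r .$$

Let $\tau_Q$ be the Lebesgue measure of $\{r\le t:Q(r)=Q\}$. If $Q(r)\subset Q$, then $X_r\in Q$ and $\Lambda_r(Q)\le Kt|Q|$. The set of such times has measure at most $Kt|Q|$. Thus, on every path,
$$\sum_{Q'\subset Q}\tau_{Q'}\le Kt|Q|\qquad\text{for all dyadic }Q.$$
The dyadic form of Carleson's embedding theorem [3] says that this condition implies $\sum_Q\tau_Q|[\phi]_Q|^2\le4Kt\|\phi\|_2^2$ for every $\phi\in L^2$. By (3.1), the quadratic variation of the martingale defining $\mathbb Hf$ is therefore $\lesssim K\|f\|_{-1}^2$. The exponential inequality for continuous martingales gives (i).

For (ii) we first show that
$$\mathrm E\int_0^t1\{\kappa_r<n\}\,dr\lesssim g_n/K.\tag{3.6}$$
This is trivial if $g_n>Kt$. Otherwise $\kappa_r<n$ implies that $X_r$ lies in a dyadic cube $Q$ of level at most $n$ with $\Lambda_t(Q)>Kt|Q|$. Such a cube satisfies $\Lambda_t(Q)\ge2t\mu(Q)$. With $Z=D_n(\Lambda_t-t\mu)$, we get
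$$\Lambda_t(Q)\le\frac{\Lambda_t(Q)^2}{Kt|Q|}\le\frac{4(\int_QZ)^2}{Kt|Q|}\le\frac4{Kt}\int_QZ^2 .$$
Sum over the maximal such cubes and use $\mathrm E\|Z\|_2^2\lesssim tg_n$ to obtain (3.6).

For nonconstant $e_\xi\in\mathcal T_n$, (3.1) gives
$$|\nabla u_{e_\xi}(X_r)-[\nabla u_{e_\xi}]_{Q(r)}|\lesssim|\xi|^{-1}\min(1,2^{n-\kappa_r}).$$
Apply the Itô isometry and (3.6) at level $n+i$. For every integer $i\ge0$,
$$\mathrm E|t^{-1/2}M_te_\xi-\mathbb He_\xi|^2\lesssim|\xi|^{-2}\min\Big(1,\ 4^{-i}+\frac{2^{di}g_n}{Kt}\Big).$$
For the best $i$ this is $\lesssim|\xi|^{-2}(g_n/(Kt))^{2/(d+2)}$. The sum of $|\xi|^{-2}$ over these frequencies is $\lesssim g_n$, so the Cauchy–Schwarz inequality gives (ii). □

## 4. A limit theorem for the occupation measure

Fix a nonzero real $w\in C_c^\infty((0,1)^d)$. Let $\mathcal V$ be the finite-dimensional space spanned by its third-order partial derivatives. For a symmetric matrix $c$ put
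$$\Delta_c=\tfrac12\sum c_{ij}\partial_i\partial_j,\qquad\mathcal E_c(v)=\int c\nabla v\cdot\nabla v .$$
For $Q\in\mathcal Q_n$ with lower corner $x_Q$, and $\psi$ supported in the unit cube, put $\psi_Q(x)=\psi(2^n(x-x_Q))$. For $R\in\mathcal Q_k$, $k\le n$, and a measure $\nu$, define
$$S_{R,n}(\nu,v)=4^n\sum_{Q\in\mathcal Q_n,\,Q\subset R}\nu\big((\Delta_{a(x_R)}v)_Q\big)^2 .$$
This spatial quadratic variation obeys a local law of large numbers. To state it, let $\lambda_n=2^{-n(d-2)}g_n$. Thus $\lambda_n=n+1$ if $d=2$, and $1\le\lambda_n\le2$ otherwise.

**THEOREM 4.1.** *Fix $v\in\mathcal V$. For $k\le n$ and $1\le t\le g_n$,*
$$\mathrm E\sum_{R\in\mathcal Q_k}\big|S_{R,n}(\Lambda_t,v)-\mathcal E_{a(x_R)}(v)\Lambda_t(R)\big|\lesssim t(\theta+\theta^2),$$
*where $\theta=2^{-k}\sqrt{\lambda_n}+2^{(k-n)/2}\sqrt{g_k/t}$.*

PROOF. For $Q\subset R$ we have $L(4^{-n}v_Q)=(\Delta_{a(x_R)}v)_Q+O(2^{-k})1_Q$. Let $M^Q$ be the martingale part of $4^{-n}v_Q(X)$, started at zero. Itô's formula gives
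$$\Lambda_t\big((\Delta_{a(x_R)}v)_Q\big)=-M_t^Q+r_Q,\qquad|r_Q|\lesssim2^{-k}\Lambda_t(Q)+4^{-n}\big(1_Q(X_0)+1_Q(X_t)\big).$$
Also $\langle M^Q\rangle_t\lesssim4^{-n}\Lambda_t(Q)$. By (3.3),
$$4^n\,\mathrm E\sum_Q(M_t^Q)^2\lesssim t,\qquad4^n\,\mathrm E\sum_Qr_Q^2\lesssim4^{-k}\lambda_nt .$$
We may therefore replace $S_{R,n}$ by $4^n\sum_{Q\subset R}(M_t^Q)^2$, at a total expected cost $\lesssim t(\theta+\theta^2)$.

The functions $v_Q$ have disjoint supports, so the martingales $(M^Q)^2-\langle M^Q\rangle$ are orthogonal. By the Burkholder–Davis–Gundy inequality and (3.3),
$$\mathrm E\Big(4^n\sum_{Q\subset R}\big((M_t^Q)^2-\langle M^Q\rangle_t\big)\Big)^2\lesssim\sum_{Q\subset R}\mathrm E\Lambda_t(Q)^2\lesssim|R|\,t\,4^{-n}\lambda_n .$$
Taking square roots and summing over $R$ gives $(t\,2^{kd}4^{-n}\lambda_n)^{1/2}$. This is at most $t\theta$, because $\lambda_n\le2^{n-k}\lambda_k$.

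It remains to treat the brackets. We have
$$4^n\sum_{Q\subset R}\langle M^Q\rangle_t=\big(\mathcal E_{a(x_R)}(v)+O(2^{-k})\big)\Lambda_t(R)+\Lambda_t\phi_R,$$
where $\phi_R=\sum_{Q\subset R}\big((a(x_R)\nabla v\cdot\nabla v)_Q-\mathcal E_{a(x_R)}(v)1_Q\big)$. This function is bounded, is supported in $R$, and has integral zero on every $Q\in\mathcal Q_n$. The Poincaré inequality gives $\|\phi_R\|_{-1}\lesssim2^{-n}|R|^{1/2}$, and the smoothness of $\mu$ gives $|\mu\phi_R|\lesssim2^{-n}|R|$. Hence
$$\sum_R\mathrm E|\Lambda_t\phi_R|\lesssim t2^{-n}+(t\,2^{kd}4^{-n})^{1/2}\lesssim t\theta.\qquad\square$$

We now isolate a deterministic property of typical occupation measures. Fix $T\ge1$ and an integer $s\ge2$, and set
$$J=s^{50},\qquad\rho_0=s^{14d},\qquad\rho_{j+1}=\rho_j^{3d},\qquad n_j=\min\{n:g_n\ge\rho_jT\}.$$
From $g_{n+i}\le2^{di}g_n$ we obtain
$$\rho_jT\le g_{n_j}\le2^d\rho_jT,\qquad2^{n_{j+1}-n_j}\ge\rho_j^2,\qquad2^{n_0}\ge s^{14}.\tag{4.1}$$
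Put $\bar g_j=g_{n_{j+2}}-g_{n_{j+1}}$, so that $\bar g_j\ge g_{n_{j+2}}/2$. For $R\in\mathcal Q_{n_j}$ define the convex combination
$$\bar S_R(\nu,v)=\frac1{\bar g_j}\sum_{n_{j+1}<n\le n_{j+2}}2^{n(d-2)}S_{R,n}(\nu,v).$$

Call a positive measure $\nu$ *$a$-regular* if $\nu(\mathbb T^d)\le sT$ and at least two thirds of the $J$ indices $j\in\{0,3,\dots,3J-3\}$ satisfy both
$$\sum_{R\in\mathcal Q_{n_j}}\ \sup_{v\in\mathcal V,\,\|v\|_2\le1}\big|\bar S_R(\nu,v)-\mathcal E_{a(x_R)}(v)\nu(R)\big|\le s^{-5}T\tag{4.2}$$
and
$$\|D_{n_{j+2}}\nu\|_3^3\le s^2\,T\,g_{n_{j+2}}^2 .\tag{4.3}$$

**LEMMA 4.2.** *If $T\le t\le sT$, the probability that $\Lambda_t$ is not $a$-regular is $\lesssim1/s$.*

PROOF. Let $k=n_j$ and $n_{j+1}<n\le n_{j+2}$. If $d=2$, then $\lambda_n\le4\rho_j^{36}T\le4(k+1)^{36}$. So $\lambda_n\lesssim2^k$ in every dimension, and (4.1) gives
$$\theta\lesssim2^{-k/2}+\rho_j^{-1/2}\lesssim s^{-7}.$$
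The expression inside the absolute value in (4.2) is a quadratic form in $v$. By polarization, its supremum is controlled by its values at finitely many fixed $v$. Theorem 4.1 therefore bounds the expected left side of (4.2) by a multiple of $s^{-6}T$.

By (3.3), the expected left side of (4.3) is $\lesssim sTg_{n_{j+2}}^2$. Each index thus fails with probability $\lesssim1/s$. Apply Markov's inequality to the number of indices that fail. □

The following lemma is deterministic.

**LEMMA 4.3.** *Let $U$ be a dyadic cube such that $a(x)$ and $a'(x)$ are not proportional at any $x\in\bar U$. Let $s$ be so large that $U$ has side at least $s^{-14}$. If $\nu$ is $a$-regular and $\nu'$ is $a'$-regular, then*
$$\int_U\min(D_n\nu,D_n\nu')\lesssim s^{-5}T\qquad\text{for all }n\ge n_{3J}.$$

PROOF. *Step 1: a range of scales on which the measures are nearly proportional.* Put $m=\nu+\nu'$ and $h_n=D_n\nu/D_nm$, with $0/0=0$. Under $m$, the sequence $h_n$ is a $[0,1]$-valued martingale. Its squared increments therefore have total integral at most $2sT$.

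At least $J/3$ indices satisfy (4.2) and (4.3) for both measures. One of these indices $j$ satisfies
$$\int(h_{n_{j+3}}-h_{n_j})^2\,dm\le6sT/J.$$
Fix it, and write $k=n_j$, $N=n_{j+2}$, $N'=n_{j+3}$ and $h=h_k$. Define
$$\zeta=(1-h)\nu-h\nu',\qquad\chi=D_N|D_{N'}\zeta| .$$
Since $D_{N'}\zeta=(h_{N'}-h)D_{N'}m$, the Cauchy–Schwarz inequality gives $\|\chi\|_1\lesssim s^{-24}T$. Also $\chi\le D_Nm$. From $\|\phi\|_2^2\le\|\phi\|_1^{1/2}\|\phi\|_3^{3/2}$ and (4.3) we obtain
$$\|\chi\|_2^2\lesssim s^{-11}Tg_N,\qquad\|D_Nm\|_2^2\lesssim s^{3/2}Tg_N.\tag{4.4}$$

*Step 2: a test function common to both diffusions.* Let $\mathcal Z\subset\mathbb R^d$ consist of the sums of two, possibly equal, standard basis vectors. Fix $z\in\mathcal Z$ and put $w_z=z\cdot\nabla w$. For $R\in\mathcal Q_k$ set
$$\psi^R=\Delta_{a(x_R)}\Delta_{a'(x_R)}w_z .$$
The two operators commute, and $\Delta_cw_z\in\mathcal V$ for every $c$. So (4.2) applies to $\psi^R$ for both measures.

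Let $V_R$ be the vector with entries $\nu(\psi^R_Q)/\sqrt{\bar g_j|Q|}$, where $Q$ runs over the dyadic subcubes of $R$ with level in $(n_{j+1},N]$. Define $V_R'$ in the same way from $\nu'$. Put
$$\sigma_z(x)=\mathcal E_{a(x)}(\Delta_{a'(x)}w_z),\qquad\sigma_z'(x)=\mathcal E_{a'(x)}(\Delta_{a(x)}w_z).$$
Then (4.2) gives
$$\sum_R\Big(\big||V_R|^2-\sigma_z(x_R)\nu(R)\big|+\big||V_R'|^2-\sigma'_z(x_R)\nu'(R)\big|\Big)\lesssim s^{-5}T.\tag{4.5}$$
In particular $\sum_R(|V_R|^2+|V_R'|^2)\lesssim sT$.

*Step 3: comparison of the two vectors.* The functions $\psi^R$ are uniformly Lipschitz, are supported in the unit cube, and have integral zero. Consequently the functions $\psi_Q^R/\sqrt{|Q|}$ satisfy Bessel's inequality up to a constant. Indeed, their inner product vanishes for disjoint cubes, and is $O(2^{-i(1+d/2)})$ for nested cubes $i$ levels apart. Schur's test with weights $\sqrt{|Q|}$ then bounds the Gram matrix.

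Let $Q\subset R$ have level $n\le N$. Replace $\psi_Q^R$ by its averages, first at level $N'$ and then at level $N$. This gives
$$|\zeta(\psi_Q^R)|\lesssim\Big|\int\psi_Q^R\,D_N\zeta\Big|+2^{n-N}\int_Q\chi+2^{n-N'}m(Q).$$
Square, divide by $|Q|$ and sum, using Bessel's inequality and $|D_N\zeta|\le\chi$. With $h_R$ the value of $h$ on $R$, (4.1) and (4.4) yield
$$\sum_R|(1-h_R)V_R-h_RV_R'|^2\lesssim\frac{\|\chi\|_2^2+4^{N-N'}\|D_Nm\|_2^2}{\bar g_j}\lesssim s^{-11}T.$$
By the Cauchy–Schwarz inequality,
$$\sum_R\big|(1-h_R)^2|V_R|^2-h_R^2|V_R'|^2\big|\lesssim s^{-5}T.$$
Now use (4.5), with $\nu(R)=h_Rm(R)$ and $\nu'(R)=(1-h_R)m(R)$. The result is
$$\sum_Rh_R(1-h_R)\,m(R)\,\big|(1-h_R)\sigma_z(x_R)-h_R\sigma_z'(x_R)\big|\lesssim s^{-5}T.\tag{4.6}$$

*Step 4: the two conformal structures are incompatible.* Let $x\in\bar U$ and $\eta\in[0,1]$. Consider the quadratic forms $\alpha(\xi)=a(x)\xi\cdot\xi$ and $\alpha'(\xi)=a'(x)\xi\cdot\xi$, and put $q=(1-\eta)\alpha'-\eta\alpha$. By hypothesis $q\not\equiv0$. Plancherel's theorem gives, with a constant $c>0$,
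$$(1-\eta)\sigma_z(x)-\eta\sigma_z'(x)=c\int_{\mathbb R^d}(z\cdot\xi)^2\,q\,\alpha\alpha'\,|\hat w|^2\,d\xi .$$
The forms $(z\cdot\xi)^2$, $z\in\mathcal Z$, span all quadratic forms. If the integral vanished for every $z$, we would have $\int q^2\alpha\alpha'|\hat w|^2=0$, which is false. By compactness,
$$\inf_{x\in\bar U,\ 0\le\eta\le1}\ \sum_{z\in\mathcal Z}|(1-\eta)\sigma_z(x)-\eta\sigma_z'(x)|>0 .$$
Sum (4.6) over $z$, and note that $2h_R(1-h_R)m(R)\ge\min(\nu(R),\nu'(R))$. We obtain
$$\sum_{R\subset U}\min(\nu(R),\nu'(R))\lesssim s^{-5}T.$$
This sum can only decrease when the partition is refined. □

Keeping $T$ fixed and letting $s\to\infty$ in the last two lemmas gives the following statement.

**COROLLARY 4.4.** *Under any coupling of $X$ and $X'$, the measures $\Lambda_T$ and $\Lambda_T'$ are almost surely mutually singular on the set where $a$ and $a'$ are not proportional.*

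## 5. Proofs of the main results

Write $\mathcal F_\delta=\{f-f':f,f'\in\mathcal F,\ \|f-f'\|_{-1}<\delta\}$. A Donsker class in $L^2$ is pregaussian. A pregaussian class is totally bounded for $\|\cdot\|_{-1}$, and it is Donsker exactly when $\|\mathbb G_t\|_{\mathcal F_\delta}\to0$ in probability as $t\to\infty$ followed by $\delta\downarrow0$. See Section 1.5 of [14].

### 5.1. Proof of Theorem 1.1

Only sufficiency needs proof. Let $l_k=\min\{n:g_n\ge4^k\}$. For $f\in\mathcal F$ put $f_0=S_{l_0}f$ and $f_k=(S_{l_k}-S_{l_{k-1}})f$. Then
$$f=\sum_kf_k\ \text{ in }L^p,\qquad f_k\in\mathcal T_{l_k+1},\qquad\|f_k\|_p\lesssim2^{-k},\qquad g_{l_k+1}\asymp4^k .$$
Fix $B\ge1$ and $K\ge K_0$. Given $t\ge1$, let $k^*$ be the largest $k$ with $4^k\le Bt$, and put $S=S_{l_{k^*}}$.

By Lemma 3.2, and because $p>2$,
$$\mathrm E\sup_f|\mathbb G_t(f-Sf)|\lesssim\sum_{k>k^*}(t4^{-k})^{1/2-1/p}\lesssim B^{1/p-1/2}.$$
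By Theorem 3.3(ii),
$$\mathrm E\sup_f|t^{-1/2}M_tSf-\mathbb HSf|\lesssim\sum_{k\le k^*}\Big(\frac{4^k}{Kt}\Big)^{1/(d+2)}\lesssim(B/K)^{1/(d+2)}.$$
By (3.1) and the Cauchy–Schwarz inequality, $\|u_{f_k}\|_\infty\lesssim2^k\|f_k\|_2\lesssim1$. The boundary terms in (3.2) for $Sf$ are therefore $O(k^*+1)=o(\sqrt t)$, uniformly in $f$.

Since $\|Sf\|_{-1}\le\|f\|_{-1}$, Theorem 3.3(i) shows that $f\mapsto\mathbb HSf$ has sub-Gaussian increments for a multiple of the metric of $\sqrt K\,\mathbb G$. Talagrand's comparison theorem ([8], Chapter 12) bounds the expected oscillation of such a process by a constant times that of the Gaussian process. Applying it on $\mathcal F_\delta$, which contains $0$, we conclude that
$$\limsup_{t\to\infty}\mathrm E\|\mathbb G_t\|_{\mathcal F_\delta}\lesssim\sqrt K\,\mathrm E\|\mathbb G\|_{\mathcal F_\delta}+(B/K)^{1/(d+2)}+B^{1/p-1/2}.$$
If $\mathcal F$ is pregaussian, the first term vanishes as $\delta\downarrow0$. Then let $K\to\infty$, and finally $B\to\infty$. □

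### 5.2. Finite classes that separate conformal structures

Fix $s$ and $T$ as in Section 4. Write $\rho(s)=\rho_{3J}$, a number that does not depend on $T$. Take any $n$ with $g_n\ge\rho(s)T$.

Let $\mathcal M$ be the set of $a$-regular measures $\nu$ with $\|D_n\nu\|_2^2\le s^2Tg_n$. By Lemma 4.2 and (3.3),
$$\mathrm P(\Lambda_{sT}\notin\mathcal M)\lesssim1/s.\tag{5.1}$$
Let $\mathcal A$ be the class of all unions $A$ of cubes in $\mathcal Q_n$ such that
$$|A|\le s^{1/6}T/g_n,\qquad\nu(A)\le2T/s\ \text{ for every }\nu\in\mathcal M.\tag{5.2}$$
This class is finite and deterministic, and its definition involves no diffusion other than $X$. Its members satisfy $|A|\le1/s$.

We also need a smoothed version. There is an integer $c(s)$, independent of $n$, such that the product Fejér kernel $F\in\mathcal T_{n+c(s)}$ satisfies $\int F(y)\min(1,2^n|y|_1)\,dy\le1/s$. Put $\beta(x)=\int F(y)1\{x-y\notin Q_n(x)\}\,dy$. Then
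$$|F*1_A-1_A|\le\beta\quad(A\in\mathcal A),\qquad\|\beta\|_1\le1/s.\tag{5.3}$$

**LEMMA 5.1.** *Let $\mathcal H$ be either $\{1_A:A\in\mathcal A\}$ or $\{F*1_A:A\in\mathcal A\}$.*

(i) $\sup_{t>0}\mathrm E\|\mathbb G_t\|_{\mathcal H}\lesssim s^{-1/8}\sqrt T$.

(ii) *If $X'$ is not conformal to $X$, there is a $c'>0$ such that $\mathrm P(\|\mathbb G_T'\|_{\mathcal H}\ge c'\sqrt T)\to1$ as $s,T\to\infty$, uniformly in the choice of $n$.*

PROOF. (i) First let $t\le sT$. On the event $\Lambda_{sT}\in\mathcal M$, every $A\in\mathcal A$ satisfies
$$\Lambda_t(A)\le\min(t,2T/s)\le\sqrt{2tT/s}.$$
Off this event we use $\Lambda_t(A)\le t$ and (5.1). Since also $\mu(A)\lesssim1/s$, and in view of (5.3), both classes satisfy $\mathrm E\|\mathbb G_t\|_{\mathcal H}\lesssim\sqrt{T/s}$.

Now let $t>sT$. By Hölder's inequality, (5.2) and (3.4) with $q=4$,
$$\mathrm E\max_{A\in\mathcal A}|\mathbb G_t1_A|\le t^{-1/2}\Big(\frac{s^{1/6}T}{g_n}\Big)^{3/4}\mathrm E\|D_n(\Lambda_t-t\mu)\|_4\lesssim s^{1/8}\sqrt T\Big(\frac T{g_n}+\frac Tt\Big)^{1/4}.$$
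This is $\lesssim s^{-1/8}\sqrt T$. The same bound holds for every translate of $\mathcal A$. Averaging over translates gives it for the smoothed class.

(ii) Choose $U$ as in Lemma 4.3, and put
$$A=U\cap\{D_n\Lambda_T'\ge s^{-1/6}g_n\}.$$
The volume condition in (5.2) holds because $\Lambda_T'$ has mass $T$. By Lemma 4.2, $\Lambda_T'$ is $a'$-regular with probability tending to one. Suppose that it is, and let $\nu\in\mathcal M$. Splitting $A$ according to whether $D_n\nu>s^3g_n$, we find
$$\nu(A)\le\frac{\|D_n\nu\|_2^2}{s^3g_n}+s^{19/6}\int_U\min(D_n\nu,D_n\Lambda_T')\le\frac Ts+O(s^{-11/6}T).$$
Hence $A\in\mathcal A$ once $s$ is large.

By (3.5),
$$\mathrm E\Lambda_T'(U\setminus A)\le\sum_{Q\in\mathcal Q_n}s^{-1/6}g_n|Q|\,\mathrm P(\Lambda_T'(Q)>0)\lesssim s^{-1/6}T.$$
The ergodic theorem now gives $\Lambda_T'(A)/T\to\mu'(U)$ in probability, whereas $\mu'(A)\lesssim1/s$. By (5.3) the same is true for $F*1_A$. Take $c'=\mu'(U)/2$. □

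### 5.3. End of the proof of Theorem 1.2

Suppose that finite classes $\mathcal F_i$ of bounded functions satisfy $\sup_t\mathrm E\|\mathbb G_t\|_{\mathcal F_i}\lesssim2^{-i}$. Then their union is Donsker for $X$. Indeed, after removal of a sufficiently large finite subset, the expected supremum is arbitrarily small, uniformly in $t$. Theorems 1.5.4 and 1.5.6 of [14] therefore apply.

For (i), take $T_i=i$, choose $s_i$ with $s_i^{-1/8}\sqrt i\le2^{-i}$, and choose any admissible $n$. Let $\mathcal F_i$ be the class of indicators in Lemma 5.1. The union $\mathcal F$ is Donsker for $X$. If $X'$ is not conformal to $X$, then $T_i^{-1/2}\|\mathbb G'_{T_i}\|_{\mathcal F}\ge c'$ with probability tending to one. So $\mathcal F$ is not Glivenko–Cantelli for $X'$.

For (ii), choose $s_i$ with $i\,s_i^{-1/8}\le2^{-i}$. For every fixed $c$ we have $g_{n+c}\le2^{dc}g_n$, so the hypothesis gives $\limsup_n\omega_{n+c}\sqrt{g_n}=\infty$. We can therefore choose $n$ such that $T_i=g_n/\rho(s_i)$ satisfies
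$$T_i\ge i,\qquad i\,T_i^{-1/2}\le\omega_{n+c(s_i)}.$$
Let $\mathcal F_i=\{iT_i^{-1/2}F*1_A:A\in\mathcal A\}$. Its members lie in $\mathcal T_{n+c(s_i)}$ and are bounded by $\omega_{n+c(s_i)}$. Since $\omega$ is nonincreasing, they belong to $\mathcal B_\infty(\omega)$.

The union $\mathcal F$ is Donsker for $X$. If $X'$ is not conformal to $X$, then $\|\mathbb G'_{T_i}\|_{\mathcal F}\ge c'i$ with probability tending to one, so $\mathcal F$ is not Donsker for $X'$. □

### 5.4. Proof of Theorem 1.4

Let $\mathcal F$ be uniformly bounded and Donsker for $X$. Call a bounded process $Z=(Zf)$, linear in $f$, *tame* if independent copies $Z_i$ and independent random signs $\varepsilon_i$ satisfy
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}n^{-1/2}\Psi_n=0,\qquad\Psi_n=\mathrm E\Big\|\sum_{i\le n}\varepsilon_iZ_i\Big\|_{\mathcal F_\delta}.$$
Conditional expectation preserves tameness. Moreover, replacing the underlying law $P$ by $P'\le CP$ multiplies $\Psi_n$ by at most $C$. To see this, keep each term of a $P$-sample with probability $C^{-1}dP'/dP$. The result is a $P'$-sample thinned independently with probability $1/C$, and the contraction principle and Jensen's inequality apply.

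Let $\Pi$ be the law of an $X$-bridge $\gamma$ of duration one with independent uniform endpoints. Put
$$\bar f(x)=\mathrm E_\Pi\Big[\int_0^1f(\gamma_r)\,dr\,\Big|\,\gamma_0=x\Big],\qquad f^*(\gamma)=\int_0^1f(\gamma_r)\,dr+\bar f(\gamma_1)-\bar f(\gamma_0)-\int\bar f .$$

We first show that $f\mapsto f^*$ is tame under $\Pi$. Given $X_0,X_2,X_4,\dots$, let $\tilde X$ be a conditionally independent copy of $X$. The integrals of $f(X)-f(\tilde X)$ over successive intervals of length two are conditionally independent and symmetric. Let $Y_if$ be the integral over $[4i-2,4i]$.

Given $X_{4i-4}$, the pair $(X_{4i-2},X_{4i})$ has a density bounded below by some $c>0$. Draw a mark $\eta_i\in\{0,1\}$ with success probability $c$ divided by this density, evaluated at the pair. The processes $\eta_iY_i$ are then independent and identically distributed. Given $\eta_i=1$, the two endpoints are independent and uniform. By Lévy's inequality,
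$$\mathrm P\Big(\Big\|\sum_{i\le n}\varepsilon_i\eta_iY_i\Big\|_{\mathcal F_\delta}>x\Big)\le2\mathrm P\big(\|\Lambda_{4n}-\tilde\Lambda_{4n}\|_{\mathcal F_\delta}>x\big).$$
The Donsker property and the Hoffmann-Jørgensen inequality ([8], Proposition 6.8) show that $\eta_1Y_1$ is tame.

By a change of law with bounded density, we may assume that $\eta_1=1$ and that the two endpoints and the two midpoints are independent and uniform. The conditional expectation of $Y_1f$, given the segment of $X$ on $[2,3]$, is then $f^*$ evaluated at that segment. This proves the claim.

Consequently, given $\varepsilon>0$, there are $\delta$ and $C_\varepsilon$ such that $f^*$ satisfies $\Psi_n\le\varepsilon\sqrt n+C_\varepsilon$ for all $n$. The scalar central limit theorem then gives $\sup_{f\in\mathcal F_\delta}\mathrm E_\Pi|f^*|\lesssim\varepsilon$.

Now cut $X'$ into unit segments $\gamma^k$. The terms involving $\bar f$ telescope. Up to a bounded error, $\Lambda_n'f-n\mu'f$ is therefore the centered sum of the $f^*(\gamma^k)$. The Girsanov density on a unit interval is
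$$\exp\Big(V(\gamma_1)-V(\gamma_0)-\int_0^1(e^{-V}Le^V)(\gamma_r)\,dr\Big),$$
which is bounded above and away from zero. So the even segments form a Markov chain whose transition laws lie between $c_1\Pi$ and $C_1\Pi$, with $0<c_1\le1/2$.

Use Nummelin's splitting [9]: at each step, independently with probability $c_1$, the segment is drawn afresh from $\Pi$. Let $N_j$ count those of the first $n$ segments that occur $j$ steps after the latest regeneration. Given the regeneration times, these segments are independent, with a common law $\Pi_j\le2C_1\Pi$ that depends only on $j$. Moreover
$$\mathrm EN_j\le n(1-c_1)^j,\qquad\operatorname{var}N_j\le(2j+1)\,n(1-c_1)^j.$$
The segments before the first regeneration contribute $O(1)$ in mean. By symmetrization, the expected supremum over $\mathcal F_\delta$ of the centered sum is at most a constant times
$$1+\sum_j\mathrm E\Psi_{N_j}+\varepsilon\sum_j\sqrt{\operatorname{var}N_j}\ \lesssim\ \varepsilon\sqrt n+(1+C_\varepsilon)\log(2n),$$
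where $\Psi_0=0$. The odd segments are treated in the same way. Hence $\mathcal F$ is Donsker for $X'$, and the converse follows by exchanging $X$ and $X'$.

Finally, two reversible diffusions with the same $a$ have drifts that differ by a field $a\nabla V$. If instead $a\ne a'$ and $\det a=\det a'$, the diffusions are not conformal, and Theorem 1.2(i) applies. □
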